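# Compound Poisson approximation for locally dependent rare events, uniformly in the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a sum of local functions of independent random variables, each nonzero with probability at most $p$. We construct a compound Poisson law $Q$ with $|P(W\in A)-Q(A)|\le C\,\mathrm{vc}(A)\,p$. Here $\mathrm{vc}(A)$ is the Vapnik–Chervonenkis dimension of the translates of $A$, and $C$ depends only on the degree of dependence. Nothing is assumed about the number of terms, their moments, or the law of the clusters. For bounded terms we obtain the same optimal order in total variation and in the Barbour–Brown metric for point processes. This extends Zaitsev's inequality to dependent terms. For independent terms it settles the planar rare-event case of a problem of Götze and Zaitsev on convex sets. We also deduce Kolmogorov's uniform limit theorem for homogeneous locally dependent sums.

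## 1. Introduction

Let $I$ and $V$ be finite sets. Let $(\xi_a)_{a\in I}$ be independent random elements of standard Borel spaces, and put
$$X_v=f_v(\xi_{I_v}),\qquad I_v\subseteq I,\qquad W=\sum_{v\in V}X_v ,$$
where the $f_v$ are Borel maps. Join two *sites* $v\ne w$ of $V$ if $I_v\cap I_w\neq\emptyset$. If this graph has maximum degree at most $D$, we call $(X_v)$ a *local family of degree $D$*. Examples include runs, word counts and scan statistics in independent sequences, and finite-range functionals of a Poisson process.

Suppose that $P(X_v\ne0)\le p$ for all $v$. Nonzero terms may occur in clusters, so one expects $W$ to be nearly compound Poisson. The main difficulty in the subject is to bound the error when the mean number of clusters is large.

### 1.1 Previous results

**Independent terms.** The *accompanying law* replaces each $X_v$ by the sum of a Poisson(1) number of independent copies. For real terms, Le Cam [19] bounded the Kolmogorov distance to this law by $cp^{1/3}$. Zaitsev [24] obtained the optimal bound $cp$, using Arak's method of triangular functions [2]. The bound $c(m)p$, with unspecified $c(m)$, holds for orthants in $\mathbb R^m$ [25] and for polyhedra with $m$ facets [15]. Götze and Zaitsev [15] pose the problem of extending this inequality, and related ones, to arbitrary convex sets.

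**Dependent terms.** Declumping and the Stein–Chen method [3] give an error of order $|V|p^2$. The Stein equation of Barbour, Chen and Loh [6] has Stein factors that are in general exponential in the mean. Better bounds are known under conditions on the rates $\lambda_j$ of clusters of size $j$:

- monotonicity of $j\lambda_j$ [6];
- closeness to the Poisson case [9, 14];
- aperiodicity, with constants depending on the cluster law [8];
- smoothness of the approximating law [11].

**Point processes.** Barbour and Månsson [7] developed Stein's method for compound Poisson processes. Xia and Zhang [23] observed that the resulting bounds deteriorate as the mean grows, and turned to other approximating processes. Their bounds can decrease with the mean. However, they involve the total variation distance between a discretised process and the same process with one point added. This must be estimated in each model, and it equals 1 if all clusters have even size.

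### 1.2 New results

For a Borel subset $A$ of an abelian Polish group $\mathbb G$, let $\mathrm{vc}(A)$ be the VC dimension of $\{A+x:x\in\mathbb G\}$, taken to be at least 1.

For finite point configurations in a compact metric space of diameter at most 1, let $d_1$ equal 1 if their sizes differ. Otherwise let $d_1$ be the least average distance in a perfect matching. The Barbour–Brown metric [5] is $d_2(P,Q)=\sup|P(f)-Q(f)|$, over all $f$ that are 1-Lipschitz for $d_1$.

**Theorem 1.** *For each $D$ there is a constant $C$ with the following property. Let $(X_v)$ be a local family of degree $D$ with $P(X_v\neq0)\le p$ for all $v$. Then there is a compound Poisson law $Q$, constructed in Section 2, such that:*

*(a) If the $X_v$ take values in $\mathbb G$, then for every Borel set $A$,*
$$|P(W\in A)-Q(A)|\le C\,\mathrm{vc}(A)\,p .$$

*(b) If the $X_v$ are integers with $|X_v|\le R$, then $d_{TV}(\mathcal LW,Q)\le C\sqrt R\,p$.*

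*(c) If the $X_v$ are point configurations with at most $R$ points each, then $Q$ is the law of a Poisson process of clusters and $d_2(\mathcal LW,Q)\le CRp$.*

*For independent terms ($D=0$), one may take $Q$ to be the accompanying law.*

Section 7 shows that the order $p$ is optimal among all compound Poisson laws, however large the mean. It also shows that, for our $Q$, the factor $\mathrm{vc}(A)$ is optimal up to a logarithm.

**Corollary 2.** *In Theorem 1(a) the error is at most:*

1. *$Cp$ in the Kolmogorov distance on $\mathbb R$;*
2. *$Cmp$ on polyhedra with $m$ facets, in any dimension;*
3. *$C(m+1)p$ on balls and ellipsoids in $\mathbb R^m$;*
4. *$3Cp$ on all convex Borel subsets of $\mathbb R^2$.*

*If $V\subset\mathbb Z^\nu$ and $I_v\subseteq v+\{0,\dots,m-1\}^\nu$, then some compound Poisson law has error at most $C(\nu)\,\mathrm{vc}(A)\,m^\nu p$.*

*Proof.* Translates of a polyhedron with $m$ facets are preimages of orthants in $\mathbb R^m$, so they have VC dimension at most $m$. Translates of $\{q\le0\}$, with $q$ quadratic, have the form $\{q+\text{affine}\le0\}$, so they have VC dimension at most $m+1$.

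Translates of a planar convex body have VC dimension at most 3 [20]. Decreasing limits give all compact convex sets, and inner regularity then gives all convex Borel sets.

For the last claim, add up the $X_v$ over cubes of side $m$. This gives a local family of degree $3^\nu-1$. ∎

To our knowledge, items 3 and 4 and the linear constant in item 2 are new even for independent terms.

Xia and Zhang [23] ask whether the theory survives when the events are less rare, and seek errors that decrease with the sample size. For homogeneous sums in the Kolmogorov distance, neither rarity nor moments are needed. Let $\nabla_a$ be the change in $W$ when $\xi_a$ is replaced by an independent copy.

**Theorem 3.** *Let $(X_v)$ be a real local family of degree $D$, with $|I_v|\le m$ and $|I|=N$. Suppose that the law of $\nabla_a$ does not depend on $a$. Then some infinitely divisible law $Q$ satisfies*
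$$\sup_x|P(W\le x)-Q((-\infty,x])|\le C(D,m)\,N^{-1/20}.$$

For example, this applies to $\sum_{i\in\mathbb Z/N\mathbb Z}f(\xi_i,\dots,\xi_{i+m-1})$ with i.i.d. $\xi_i$, uniformly over all Borel $f$. For i.i.d. terms it is Kolmogorov's uniform limit theorem [17], whose optimal rate $N^{-2/3}$ is due to Arak [1]. The dependent analogues we know of concern special lattice-valued models; see [12].

We do not optimise the exponent $1/20$ or the dependence on $D$. The proofs use the underlying independent variables, so they do not cover arbitrary dependency graphs. We also leave open the case of convex sets in dimension three or more.

### 1.3 Method

We use Barbour's immigration–death form of Stein's method [4, 5], applied to suitably enlarged clusters. We do not estimate the solution of the Stein equation pointwise. Instead we write the error as a centred random measure applied to a random test function, and bound the supremum over all possible test functions by chaining.

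## 2. Clusters and the law $Q$

Throughout, $c$ denotes absolute constants and $C$ denotes constants depending only on $D$. Suprema of jointly Borel functions are universally measurable, and near-maximisers can be chosen measurably by the Jankov–von Neumann theorem. We use this without comment.

Put $\Delta=D+1$. For $S\subseteq V$, let $I_S=\bigcup_{v\in S}I_v$. Let $S^{+r}$ be the set of sites within distance $r$ of $S$, so that $|S^{+r}|\le|S|\Delta^r$. We use two standard facts:

- At most $(e\Delta)^n$ connected sets of size $n$ contain a given site.
- Any set of $n$ sites contains $\lceil n/\Delta\rceil$ pairwise nonadjacent sites, one of which may be prescribed.

By merging variables that belong to exactly the same sets $I_v$, we may assume $|I_v|\le k:=2^D$. Fix
$$L=10\Delta^3,\quad b=e^{5\Delta},\quad K=10\Delta b,\quad \delta=\tfrac12(2e^2\Delta^2L)^{-\Delta},\quad\theta=2^{-k}\delta .$$
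We assume that $p$ is sufficiently small in terms of $D$. Otherwise Theorem 1 holds for every $Q$.

For $B\subseteq I_v$, let $q_{v,B}=P(X_v\ne0\mid\xi_B)$, defined pointwise by integrating out the other variables. For $J\subseteq I$, say that a value of $\xi_J$ *forces* $v$ if
$$q_{v,B}\ge\theta^{|I_v\setminus B|}\quad\text{for some }B\subseteq I_v\cap J .$$
Call $v$ *bad* if $\xi_I$ forces it. This event depends only on $\xi_{I_v}$. Since $p<\theta^k$, the empty assignment forces no site. The definition is inspired by Beck's dangerous events [10].

**Lemma 4.** *If $X_v\ne0$, then $v$ is bad. We have $P(v\text{ bad})\le p_*:=2^k\theta^{-k}p$. If $\xi_J$ does not force $v$, then $P(v\text{ bad}\mid\xi_J)\le\delta$.*

*Proof.* For the first claim take $B=I_v$. The second follows from Markov's inequality. For the third, independence gives $E[q_{v,B}\mid\xi_J]=q_{v,B\cap J}$. So for $B\not\subseteq J$,
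$$P\big(q_{v,B}\ge\theta^{|I_v\setminus B|}\mid\xi_J\big)\le q_{v,B\cap J}\,\theta^{-|I_v\setminus B|}<\theta^{|B\setminus J|}\le\theta .$$
Now sum over $B$. ∎

Let $\Gamma$ be the space of pairs $\gamma=(S,\omega)$, where $S$ is a nonempty connected set and $\omega$ is a value of $\xi_{I_S}$ that forces exactly the sites of $S$. We call $S$ the *support* of $\gamma$, and write $\Gamma_S$ for the part of $\Gamma$ with support $S$. Put
$$|\gamma|=|S|,\qquad y(\gamma)=\sum_{v\in S}f_v(\omega).$$
For a finite family $\sigma$ of elements of $\Gamma$, put $Y(\sigma)=\sum_{\gamma\in\sigma}y(\gamma)$.

The *clusters* are the pairs $(S,\xi_{I_S})$, where $S$ is a connected component of the set of bad sites. They form a point process $\eta$ on $\Gamma$, and $W=Y(\eta)$. Let $\lambda$ be the intensity measure of $\eta$.

**Definition.** $Q$ is the law of $Y(\pi)$, where $\pi$ is a Poisson process with intensity $\lambda$.

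If $D=0$, then $v$ is bad exactly when $X_v\neq0$, so $Q$ is the accompanying law.

Nonadjacent sites use disjoint sets of variables. Taking $p_*\le K^{-2\Delta}$, we get for $|S|=n$
$$\lambda(\Gamma_S)\le p_*^{\lceil n/\Delta\rceil}\le CpK^{-2n}.\tag{1}$$
In the same way, for $v\in S$,
$$P(X_v\ne0,\text{ all sites of }S\text{ are bad})\le CK^{-2n}P(X_v\ne0).\tag{2}$$

## 3. Interpolation

Let $(U_v)$ be independent uniform variables on $[0,1]$, independent of $\xi$. For $s\in[0,1]$, let $\eta_s$ consist of the clusters that contain a site with $U_v>s$. The deleted clusters have intensity
$$\mu_s(d\gamma)=s^{|\gamma|}\lambda(d\gamma).$$
Let $\pi_s$ be an independent Poisson process with intensity $\mu_s$, and put $H_s=Y(\pi_s)$. Then $Y(\eta_s)+H_s$ has law $\mathcal LW$ at $s=0$ and law $Q$ at $s=1$.

We need the conditional intensity of the deleted clusters given $\eta_s$. The following standard expansion will control it.

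**Lemma 5.** *Consider any product law of the $\xi_a$ and $U_v$. Let $u_v$ be complex functions of $(\xi_{I_v},U_v)$ with $|u_v|\le1$ and $E|u_v|\le2\delta$. Then*
$$E\prod_v(1+u_v)=\exp\sum_T\Phi(T),\qquad \sum_{T\ni v}|\Phi(T)|L^{|T|}\le1\quad(v\in V),$$
*where $T$ ranges over nonempty connected sets. The number $\Phi(T)$ depends only on the joint law of $(u_v)_{v\in T}$. It is analytic in any parameter on which the $u_v$ depend analytically.*

*Proof.* Call two connected sets compatible if their distance is at least 2, and put $w(T)=E\prod_{v\in T}u_v$. Expanding the product gives the sum of $\prod w(T)$ over pairwise compatible families. Since $|w(T)|\le(2\delta)^{|T|/\Delta}$,
$$\sum_{T'\text{ incompatible with }T}|w(T')|(eL)^{|T'|}\le\Delta|T|\sum_{n\ge1}(2\Delta)^{-n}\le|T|.$$
This is the hypothesis of the Kotecký–Preiss theorem [18], with their functions $a(T)=|T|$ and $d(T)=|T|\log L$.

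That theorem writes the logarithm as $\sum_{\mathcal C}\phi(\mathcal C)$, over families $\mathcal C$ that are connected under incompatibility. Each $\phi(\mathcal C)$ is an analytic function of the weights in $\mathcal C$. The sum of $|\phi(\mathcal C)|\prod_{T'\in\mathcal C}L^{|T'|}$ over families incompatible with $T$ is at most $|T|$. Take $T=\{v\}$ and group the families by their union. ∎

For a finite family $\sigma$ in $\Gamma$, let $S(\sigma)$ be the union of its supports. Call $\sigma$ *admissible* if its supports are pairwise at distance at least 2, and their combined assignment forces no site outside $S(\sigma)$. The family $\eta$ is admissible, and so is any subfamily of an admissible family.

For admissible $\sigma$, let $P_\sigma$ be the product law with the variables in $I_{S(\sigma)}$ frozen at the values given by $\sigma$. Let $\mathcal E_s(\sigma)$ be the event that every bad site $v\notin S(\sigma)$ is nonadjacent to $S(\sigma)$ and has $U_v\le s$. Put $Z_s(\sigma)=P_\sigma(\mathcal E_s(\sigma))$.

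The event $\mathcal E_s(\sigma)$ imposes one constraint at each site. By Lemma 4, each constraint fails with $P_\sigma$-probability at most $\delta$. Apply Lemma 5 with $-u_v$ the indicator of failure at $v$. This gives
$$Z_s(\sigma)=\exp\sum_T\Phi_\sigma(T)>0.$$
Define
$$\rho_s(\gamma\mid\sigma)=\frac{Z_s(\sigma+\gamma)}{Z_s(\sigma)\,Z_1(\gamma)}$$
if $\sigma+\gamma$ is admissible, and $\rho_s(\gamma\mid\sigma)=0$ otherwise.

**Lemma 6.** *(i) For bounded measurable $h$,*
$$E\sum_{\gamma\in\eta\setminus\eta_s}h(\gamma,\eta_s)=E\int h(\gamma,\eta_s)\,\rho_s(\gamma\mid\eta_s)\,\mu_s(d\gamma).$$
*In particular, $E\rho_s(\gamma\mid\eta_s)=1$ for $\mu_s$-almost every $\gamma$.*

*(ii) Let $\sigma'\subseteq\sigma$ be admissible and let $\gamma\in\Gamma_S$. If $S(\sigma\setminus\sigma')$ is at distance at least $r\in\mathbb Z$ from $S$, then*
$$|\rho_s(\gamma\mid\sigma)-\rho_s(\gamma\mid\sigma')|\le Cb^{|S|}L^{-r}.$$

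*Proof.* (i) Let $\lambda^0$ be the measure on $\Gamma$ that agrees on each $\Gamma_S$ with the law of $\xi_{I_S}$. Then $\lambda(d\gamma)=Z_1(\gamma)\lambda^0(d\gamma)$.

We have $\eta_s=\sigma$ exactly when the variables in $I_{S(\sigma)}$ take the prescribed values, each support contains a site with $U_v>s$, and $\mathcal E_s(\sigma)$ occurs. So given $\eta_s=\sigma$, the remaining variables have law $P_\sigma(\cdot\mid\mathcal E_s(\sigma))$.

The pair $\gamma=(S,\omega)$ is then a deleted cluster exactly when $\sigma+\gamma$ is admissible, $\xi_{I_S}=\omega$, $U_v\le s$ on $S$, and $\mathcal E_s(\sigma+\gamma)$ occurs. These conditions imply $\mathcal E_s(\sigma)$. Hence the conditional intensity is
$$s^{|\gamma|}\,\frac{Z_s(\sigma+\gamma)}{Z_s(\sigma)}\,\lambda^0(d\gamma)=\rho_s(\gamma\mid\sigma)\,\mu_s(d\gamma).$$
For the last claim, let $h$ depend only on $\gamma$.

(ii) When $\sigma+\gamma$ is admissible, $\Phi_{\sigma+\gamma}(T)=\Phi_\sigma(T)$ unless $T$ meets $S^{+1}$. Hence
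$$|\log Z_s(\sigma+\gamma)-\log Z_s(\sigma)|\le2\Delta|S|.$$
The same bound applies to $|\log Z_1(\gamma)|$, because $Z_1(\emptyset)=1$. Thus $0\le\rho_s\le e^{4\Delta|S|}$, which settles the case $r\le2$.

Let $r\ge3$. No site uses variables of both $\gamma$ and $\sigma\setminus\sigma'$. So $\sigma+\gamma$ is admissible if and only if $\sigma'+\gamma$ is. In that case,
$$\log\frac{\rho_s(\gamma\mid\sigma)}{\rho_s(\gamma\mid\sigma')}=\sum_T\big(\Phi_{\sigma+\gamma}-\Phi_\sigma-\Phi_{\sigma'+\gamma}+\Phi_{\sigma'}\big)(T).$$
A term vanishes unless $T$ meets both $S^{+1}$ and $S(\sigma\setminus\sigma')^{+1}$, and then $|T|\ge r-1$. The sum is therefore at most $4\Delta|S|L^{1-r}$ in absolute value. Multiplying by $e^{4\Delta|S|}$ gives the claim. ∎

For a measurable function $f$ with values in $[0,1]$, put
$$g_x(\gamma)=E\big[f(x+H_s+y(\gamma))-f(x+H_s)\big],\tag{3}$$
suppressing the dependence on $s$.

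Differentiate $Ef(Y(\eta_s)+H_s)$ in $s$. The Poisson process contributes
$$s^{-1}E\int|\gamma|\,g_{Y(\eta_s)}(\gamma)\,\mu_s(d\gamma).$$
Given $\eta$, the clusters are deleted independently with probabilities $s^{|\gamma|}$. So the deletions contribute
$$-s^{-1}E\sum_{\gamma\in\eta\setminus\eta_s}|\gamma|\,g_{Y(\eta_s)}(\gamma).$$
Lemma 6(i) now gives
$$Ef(W)-Q(f)=\int_0^1\frac{ds}s\,E\int|\gamma|\,\big(\rho_s(\gamma\mid\eta_s)-1\big)\,g_{Y(\eta_s)}(\gamma)\,\mu_s(d\gamma).\tag{4}$$

## 4. A maximal inequality

In this section $\mu$ is any finite measure on $\Gamma$, and $y$ is any Borel map. Let $\pi$ be a Poisson process with intensity $\mu$. Put $H=Y(\pi)$, and define $g_x$ by (3) with $H$ in place of $H_s$. None of the bounds below depends on $\mu(\Gamma)$.

Mecke's formula states that $E\int h(\gamma,\pi)\,\pi(d\gamma)=\int Eh(\gamma,\pi+\delta_\gamma)\,\mu(d\gamma)$. For $\varphi\in L^2(\mu)$ it gives
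$$\int\varphi g_x\,d\mu=\mathrm{Cov}\big(f(x+H),\pi(\varphi)\big).$$
Since $\mathrm{Var}\,\pi(\varphi)=\|\varphi\|_{L^2(\mu)}^2$, it follows that
$$\|g_x\|_{L^2(\mu)}\le1,\qquad\|g_x-g_{x'}\|^2_{L^2(\mu)}\le E\big(f(x+H)-f(x'+H)\big)^2.\tag{5}$$

For the rest of this section let $f=1_A$ and $d=\mathrm{vc}(A)<\infty$. Put
$$\mathcal G=\{g_x:x\in\mathbb G\}\cup\{0\},\qquad G=\sup_x|g_x|\le1 .$$

We use the following standard results, along with symmetrisation [16, 22].

- Under any probability measure, a class of sets of VC dimension $d$ has an $L^2$ $t$-net of size at most $(e/t)^{cd}$, for $0<t\le1$.
- For independent random signs $\epsilon_i$, Dudley's inequality bounds $E\sup_{z\in\mathcal T}|\sum\epsilon_iz_i|$ by $c\int_0^{\sup|z|}\sqrt{\log(1+N(\mathcal T,t))}\,dt$. Here $N(\mathcal T,t)$ is the Euclidean covering number.

**Lemma 7.** *(i) For $0<t\le1$, the class $\mathcal G$ has a $t$-net of size at most $(e/t)^{cd}$ in $L^2(\mu)$. The same holds in $L^2(\nu)$ for every probability measure $\nu$ on $\Gamma$.*

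*(ii) For all $t>0$, $\mu(G>t)\le cd/t^2$.*

*Proof.* (i) Let $A'=(A-x)\triangle(A-x')$. By (5), $\|g_x-g_{x'}\|^2_{L^2(\mu)}\le P(H\in A')$. If $\gamma\sim\nu$ is independent of $H$, then
$$\|g_x-g_{x'}\|^2_{L^2(\nu)}\le2P(H+y(\gamma)\in A')+2P(H\in A').$$
In both cases, apply the net bound to the translates of $A$.

(ii) Let $B=\{G>t\}$. For $\gamma\in B$, choose a point $x(\gamma)$ and a sign $\alpha(\gamma)$ with $\alpha(\gamma)g_{x(\gamma)}(\gamma)>t$. By Mecke's formula,
$$t\mu(B)\le E\int_B\alpha(\gamma)1_A(x(\gamma)+H)\,(\pi-\mu)(d\gamma)\le E\sup_{w\in\mathbb G}\Big|\int_B\alpha(\gamma)1_A(x(\gamma)+w)\,(\pi-\mu)(d\gamma)\Big|.$$
By Jensen's inequality, we may replace $\mu$ on the right by an independent copy $\pi'$ of $\pi$. Given $\pi+\pi'$, the points of $\pi-\pi'$ carry independent random signs. Dudley's inequality therefore bounds the right side by
$$cE\sqrt{d\,(\pi+\pi')(B)}\le c\sqrt{d\,\mu(B)}.$$
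Rearranging proves (ii). ∎

For half-lines, (ii) is a form of the Kolmogorov–Rogozin inequality. The next lemma is a variant of known local maximal inequalities; compare [13].

**Lemma 8.** *Let $(\zeta_i(\varphi))_{\varphi\in\mathcal F}$ be finitely many independent bounded processes. Put*
$$\varsigma^2=\sup_\varphi\sum_iE\zeta_i(\varphi)^2,\qquad M=\max_i\sup_\varphi|\zeta_i(\varphi)|.$$
*Let $h\ge1$, and let $F\ge0$ be a random variable. Suppose that for every $0<t\le1$, the random set $\mathcal T=\{(\zeta_i(\varphi))_i:\varphi\in\mathcal F\}$ is covered by at most $(e/t)^h$ closed Euclidean balls of radius $tF$. Then*
$$E\sup_\varphi\Big|\sum_i(\zeta_i-E\zeta_i)(\varphi)\Big|\le c\sqrt h\,(\varsigma+\|F\|_2)+ch\|M\|_2 .$$

*Proof.* Let $\hat\varsigma=\sup_{z\in\mathcal T}|z|$. Averaging over the signs only, Dudley's inequality gives
$$E_\epsilon\sup_{\mathcal T}\Big|\sum\epsilon_iz_i\Big|\le c\sqrt h(\hat\varsigma+F),\qquad E_\epsilon\sup_{\mathcal T}\Big|\sum\epsilon_iz_i^2\Big|\le cM\sqrt h(\hat\varsigma+F).$$
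The second bound holds because squaring coordinates is $2M$-Lipschitz on $\mathcal T\cup\{0\}$. Symmetrisation and the second bound give
$$\|\hat\varsigma\|_2^2\le\varsigma^2+c\sqrt h\,\|M\|_2\big(\|\hat\varsigma\|_2+\|F\|_2\big).$$
Hence $\|\hat\varsigma\|_2\le c(\varsigma+\|F\|_2+\sqrt h\|M\|_2)$. Symmetrisation and the first bound finish the proof. ∎

The following proposition takes the place of the usual Stein factors.

**Proposition 9.** *Let $\Gamma_i$ be finitely many disjoint sets of positive measure. Let $\psi_i$ be independent bounded random functions on $\Gamma_i$, and put*
$$\zeta_i(\varphi)=\int_{\Gamma_i}\psi_i\varphi\,d\mu,\qquad\zeta=\sum_i(\zeta_i-E\zeta_i).$$
*Suppose that random variables $\beta_i\ge\mu(\Gamma_i)\sup|\psi_i|$ satisfy*
$$E\beta_i^2\le\varepsilon^2\mu(\Gamma_i),\qquad E[\beta_i^4;\ \beta_i>\varepsilon]\le\varepsilon^4\mu(\Gamma_i)/d .\tag{6}$$
*Then $E\sup_x|\zeta(g_x)|\le cd\varepsilon$.*

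*Proof.* The quantity $|\zeta_i|(|\varphi|)$ is at most $\beta_i$ times the $\mu$-average of $|\varphi|$ over $\Gamma_i$. So the first condition in (6) and Jensen's inequality give
$$E\zeta(\varphi)^2\le\sum_iE\big[|\zeta_i|(|\varphi|)\big]^2\le\varepsilon^2\|\varphi\|^2_{L^2(\mu)}.\tag{7}$$

For $j\ge0$, let $B_j=\{2^{-j-1}<G\le2^{-j}\}$. By Lemma 7(ii), $\mu(B_j)\le cd4^j$. For $g\in\mathcal G$, let $g^{(j)}$ be an approximant of $g$ in the $2^{-j}$-net in $L^2(\mu)$ given by Lemma 7(i). By (5) we may take $g^{(0)}=0$. Then
$$g=\sum_{j\ge0}(g-g^{(j)})1_{B_j}+\sum_{j\ge1}(g^{(j)}-g^{(j-1)})1_{\{G\le2^{-j}\}},\tag{8}$$
as one checks on each $B_j$. Both series converge uniformly.

Let $\mathcal F_j$ and $\mathcal F_j'$ be the classes of $j$th terms in the first and second series. We apply Lemma 8 to each.

In both classes $\|\varphi\|_{L^2(\mu)}\le3\cdot2^{-j}$, so (7) gives $\varsigma\le3\varepsilon2^{-j}$. Both classes have the envelope $G_j=2G1_{\{G\le2^{-j}\}}$, and
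$$\int G_j^4\,d\mu\le c\sum_{l\ge j}2^{-4l}\,d\,4^l\le cd4^{-j}.$$
Separating the cases $\beta_i\le\varepsilon$ and $\beta_i>\varepsilon$ gives
$$EM^4\le(2^{1-j}\varepsilon)^4+\frac{\varepsilon^4}d\int G_j^4\,d\mu .$$
Thus $\|M\|_2\le c\varepsilon2^{-j/2}$.

The class $\mathcal F_j'$ has at most $e^{cd(j+1)}$ members. So Lemma 8 applies to it with $h=cd(j+1)$ and $F=0$.

For $\mathcal F_j$, put $\hat F^2=\sum_i|\zeta_i|(B_j)^2$. When $\hat F>0$, define the probability measure
$$\nu=\hat F^{-2}\sum_i|\zeta_i|(B_j)\,|\zeta_i|(\cdot\cap B_j).$$
Cauchy–Schwarz gives $\sum_i\zeta_i(\varphi1_{B_j})^2\le\hat F^2\|\varphi\|^2_{L^2(\nu)}$. Since $\mathcal F_j\subseteq(\mathcal G-\mathcal G)1_{B_j}$, Lemma 7(i) covers $\mathcal T$ by $(e/t)^{cd}$ balls of radius $t\hat F$. So Lemma 8 applies with $h=cd(j+1)$ and $F=4^{-j}\hat F$. By (7),
$$\|F\|_2\le4^{-j}\varepsilon\sqrt{\mu(B_j)}\le c\varepsilon\sqrt d\,2^{-j}.$$

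For either class, Lemma 8 gives $E\sup|\zeta(\varphi)|\le cd\varepsilon(j+1)2^{-j/2}$. Sum over $j$ in (8). ∎

## 5. Proof of Theorem 1

### 5.1 Splitting into independent pieces

Fix $s\in(0,1)$ and a connected set $S$ of size $n$. Let $\eta_s^{S,r}$ consist of the members of $\eta_s$ with support in $S^{+r}$, where $S^{+(-1)}=\emptyset$. For $\gamma\in\Gamma_S$ and $r\ge0$, put
$$\psi_{S,r}(\gamma)=\rho_s(\gamma\mid\eta_s^{S,r})-\rho_s(\gamma\mid\eta_s^{S,r-1}).$$
The value $\rho_s(\gamma\mid\emptyset)$ is deterministic. So Lemma 6 gives, for $\mu_s$-almost every $\gamma\in\Gamma_S$,
$$\rho_s(\gamma\mid\eta_s)-1=\sum_{r\ge0}\big(\psi_{S,r}(\gamma)-E\psi_{S,r}(\gamma)\big).\tag{9}$$

Let $\ell$ be the largest size of a cluster of $\eta$ that is contained in $S^{+r}$ but not in $S^{+(r-1)}$. Put $\ell=0$ if there is none. All such clusters are at distance at least $r-\ell$ from $S$. By Lemma 6(ii),
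$$\sup_{\Gamma_S}|\psi_{S,r}|\le\Psi_{S,r}:=Cb^nL^{\ell-r}1_{\{\ell\ge1\}}.$$
For $j\ge1$, (1) gives $P(\ell=j)\le n\Delta^r(e\Delta)^jp_*^{\lceil j/\Delta\rceil}$. For small $p$ this implies
$$E[L^{4\ell};\ \ell\ge1]\le Cn\Delta^rp,\qquad E[L^{4\ell};\ \ell>\Delta]\le Cn\Delta^rp^2.\tag{10}$$

Put
$$a_{n,r}=p\,(2b/K)^n(\Delta/L)^r,\qquad\varepsilon=C_1\sqrt s\,a_{n,r},\qquad\beta_S=\mu_s(\Gamma_S)\Psi_{S,r}.$$
By (1), $\mu_s(\Gamma_S)\le CspK^{-2n}$. If $C_1=C_1(D)$ is large enough, then $\beta_S\le\varepsilon$ whenever $\ell\le\Delta$. Moreover, (10) gives
$$E\beta_S^2\le\varepsilon^2\mu_s(\Gamma_S),\qquad E[\beta_S^4;\ \beta_S>\varepsilon]\le p\,\varepsilon^4\mu_s(\Gamma_S).\tag{11}$$

Both $\psi_{S,r}$ and $\Psi_{S,r}$ depend only on the variables of sites in $S^{+(r+1)}$. So they are independent over any collection of sets $S$ at mutual distance at least $2r+4$. Greedy colouring splits the connected sets of size $n$ into at most $\chi_{n,r}=n\Delta^{2r+3}(e\Delta)^n$ such collections. Our choices of $K$ and $L$ give
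$$\sum_{n\ge1,\ r\ge0}n^2\chi_{n,r}\,a_{n,r}\le Cp.\tag{12}$$

For one colour class $\mathcal S$, let
$$\zeta(\varphi)=\sum_{S\in\mathcal S}\int_{\Gamma_S}(\psi_{S,r}-E\psi_{S,r})\,\varphi\,d\mu_s .$$
By (4), (9) and (12), the bound $|Ef(W)-Q(f)|\le C\kappa p$ follows once we show, for every class, that
$$E|\zeta(g_{Y(\eta_s)})|\le C\kappa\sqrt s\,a_{n,r}.\tag{13}$$
We prove (13) with $\kappa=\mathrm{vc}(A)$, $\sqrt R$ and $R$ in the three cases.

### 5.2 Part (a)

Let $d=\mathrm{vc}(A)$. We may assume $dp\le1$. Then (11) implies (6), and Proposition 9 gives (13) with $\kappa=d$.

This argument used no property of $y$. **Part (a) therefore holds for $\sum_{\gamma\in\eta}y(\gamma)$ with any Borel map $y:\Gamma\to\mathbb G$.** We use this in Section 6.

### 5.3 Part (b)

Suppose $\{|\gamma|=n\}$ is partitioned into $m$ cells. Let $e_j$ be the indicators of the non-null cells, normalised in $L^2(\mu_s)$. Consider the functions $\varphi$ that are constant on each cell and have $\|\varphi\|_{L^2(\mu_s)}\le1$. By Cauchy–Schwarz and (7),
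$$E\sup_\varphi|\zeta(\varphi)|\le\Big(\sum_jE\zeta(e_j)^2\Big)^{1/2}\le\varepsilon\sqrt m.\tag{14}$$

Now $g_x$ is a function of $y(\gamma)$, which takes at most $2nR+1$ values on $\{|\gamma|=n\}$. By (5) and (14), inequality (13) holds with $\kappa=\sqrt R$ and an extra factor $\sqrt n$. The sum (12) allows an extra factor as large as $n$, since (4) contributes only one factor $|\gamma|=n$.

### 5.4 Part (c)

Let $f$ be 1-Lipschitz for $d_1$. We may assume $0\le f\le1$. Write $|x|$ for the number of points in a configuration $x$.

Partition $\{|\gamma|=n\}$ according to $|y(\gamma)|\in\{0,\dots,nR\}$. Let $\bar g_x$ be obtained by averaging $g_x$ over each cell with respect to $\mu_s$. By (5) and (14),
$$E\sup_x|\zeta(\bar g_x)|\le\varepsilon\sqrt{nR+1}.$$

Moving $j$ points of a configuration with $j+l$ points changes $f$ by at most $j/(j+l)$. Hence
$$|g_x-\bar g_x|\le nR\,1_{\{y\ne0\}}\,E\frac1{1+|x|+|H_s|}.$$
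Put
$$N_s=|Y(\eta_s)|+|H_s|,\qquad\nu_S=\lambda(\Gamma_S\cap\{y\ne0\}),\qquad\Theta=\sum_{S\in\mathcal S}\nu_S(\Psi_{S,r}+E\Psi_{S,r}).$$
Since $\mu_s\le s\lambda$,
$$E\big|\zeta\big((g-\bar g)_{Y(\eta_s)}\big)\big|\le snR\;E\frac{\Theta}{1+N_s}.\tag{15}$$

Let $\Lambda=\sum_vP(X_v\ne0)$, which we may assume is positive. By (2), $\sum_{|S|=n}\nu_S\le C\Lambda(e\Delta)^nK^{-2n}$. Together with (1), (10) and independence, this gives
$$E\Theta\le C\Lambda a_{n,r},\qquad\mathrm{Var}\,\Theta\le C\Lambda a_{n,r}^2.$$

We claim that $E(1+N_s)^{-1}\le C/\Lambda$. By Chebyshev's inequality, it suffices to find $0\le N'\le N_s$ with $EN'\ge\Lambda/C$ and $\mathrm{Var}\,N'\le\Delta EN'$.

- For $s\le1/2$, let $N'$ count the sites with $X_v\ne0$ and $U_v>1/2$.
- For $s>1/2$, let $N'$ count the points of $\pi_s$ with $y\ne0$ and $|\gamma|\le\Delta$. Given $X_v\ne0$, with probability at least $1-\Delta^2p_*\ge1/2$ no site at distance 2 from $v$ is bad. The cluster of $v$ then has at most $\Delta$ sites. So $EN'\ge2^{-\Delta}\Lambda/(2\Delta)$.

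This proves the claim. Therefore
$$E\frac\Theta{1+N_s}\le E\Theta\cdot E\frac1{1+N_s}+\Big(\mathrm{Var}\,\Theta\cdot E\frac1{1+N_s}\Big)^{1/2}\le Ca_{n,r}.$$
By (15), inequality (13) holds with $\kappa=R$ and an extra factor $n$, which (12) allows. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

We follow Kolmogorov's plan of truncating at a quantile [17]. Constants now depend on $D$ and $m$, and we may assume that $N$ is large. Put $p=N^{-1/5}$, let $\nabla$ have the common law of the $\nabla_a$, and choose $\tau\ge0$ with
$$P(|\nabla|>\tau)\le p\le P(|\nabla|\ge\tau).$$

**Step 1: removing cancellation between terms.** Let $\xi'$ be an independent copy of $\xi$. For nonempty $B\subseteq I$, put
$$X_B=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\,W(\xi_{B'},\xi'_{I\setminus B'}).$$
Then $W=W(\xi')+\sum_BX_B$. Only the original terms with $B\subseteq I_v$ contribute to $X_B$, so we keep only the sets $B$ contained in some $I_v$.

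Each $X_B$ is a signed sum of $2^{|B|-1}$ variables distributed as $\nabla$. So $P(|X_B|>2^m\tau)\le2^mp$. By Markov's inequality, each event
$$\{P(|X_B|>2^m\tau\mid\xi')>C_2p\}$$
has probability at most $2^m/C_2$. These events have a dependency graph of bounded degree. For large $C_2$, the Lovász local lemma gives a value of $\xi'$ that avoids them all. Fix this value.

Up to a constant, $W$ is now the sum of a local family $(X_B)$ with bounded degree and at most $CN$ terms, and $P(|X_B|>2^m\tau)\le Cp$. If $\tau=0$, Theorem 1(a) finishes the proof. Otherwise rescale so that $\tau=1$.

**Step 2: anticoncentration.** Write $\mathrm{conc}(Z,u)=\sup_xP(x\le Z\le x+u)$. In the original family, put $W_a=\sum_{v:a\in I_v}X_v$. Choose $J\subseteq I$ with $|J|\ge N/C$ such that the sets $\bigcup_{v:a\in I_v}I_v$, for $a\in J$, are disjoint. Let $E_a$ denote integration over $\xi_a$. Then
$$|Ee^{itW}|\le\prod_{a\in J}E|E_ae^{itW_a}|\le(E\cos t\nabla)^{|J|/2},$$
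because $E|E_ae^{itW_a}|^2=E\cos t\nabla$.

Thus $|Ee^{itW}|$ is at most the nonnegative characteristic function of a sum $\Sigma$ of $\lfloor|J|/2\rfloor$ independent copies of $\nabla$. Esseen's inequalities [2, Ch. II] state that $\mathrm{conc}(Z,1)\le c\int_{-1}^1|Ee^{itZ}|\,dt$, and that the reverse holds up to a constant when $Ee^{itZ}\ge0$. Hence $\mathrm{conc}(W,1)\le c\,\mathrm{conc}(\Sigma,1)$.

The Kolmogorov–Rogozin inequality bounds $\mathrm{conc}(\Sigma,1)$ by $c[|J|(1-\mathrm{conc}(\nabla,1))]^{-1/2}$. Since $\nabla$ is symmetric, $1-\mathrm{conc}(\nabla,1)\ge p/2$. Therefore
$$\mathrm{conc}(W,u)\le Cu/\sqrt{Np}\qquad(u\ge1).\tag{16}$$

**Step 3: the bounded part.** Rename the family of Step 1 as $(X_v)$. The notation of Sections 2 and 3 now refers to its graph. Put $X_v'=X_v1_{\{|X_v|\le2^m\}}$ and $W'=\sum X'_v$. Construct the clusters $\eta$ from the rare family $(X_v-X_v')$. Then $W=\mathrm{const}+Y(\eta)+W'$.

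Given $\eta=\sigma$, the variables have law $P_\sigma(\cdot\mid\mathcal E_0(\sigma))$. Apply Lemma 5 under $P_\sigma$ with
$$1+u_v=e^{zX_v'}\,1\{v\in S(\sigma)\text{ or }v\text{ is not bad}\},\qquad|z|\le2^{-m-1}\delta .$$
This gives
$$\log E[e^{zW'}\mid\eta=\sigma]=\sum_T\big(\Phi_\sigma(T,z)-\Phi_\sigma(T,0)\big),$$
an analytic function of $z$ that is bounded by $CN$.

Let $\kappa_1(\sigma)$ and $\kappa_2(\sigma)$ be the conditional mean and variance of $W'$. For real $|t|\le N^{-1/3}$, Cauchy's estimates give
$$\big|E[e^{itW'}\mid\eta]-e^{it\kappa_1(\eta)-t^2\kappa_2(\eta)/2}\big|\le CN|t|^3.\tag{17}$$
They also give $\kappa_j(\sigma)=\sum_T\Phi_\sigma^{(j)}(T)$ for $j=1,2$, where the derivatives at $z=0$ satisfy $|\Phi^{(j)}_\sigma(T)|\le CL^{-|T|}$. Each $\Phi^{(j)}_\sigma(T)$ is determined by $S(\sigma)\cap T^{+1}$ and the variables of those sites.

We use the following observation. Suppose each $h_T$ depends only on the variables of sites within distance $C$ of $T$, and $\|h_T\|_2\le\alpha|T|^2L^{-|T|}$. Then
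$$\mathrm{Var}\sum_Th_T\le C\alpha^2N.$$
Indeed, there are at most $CNj(e\Delta)^{j+j'}$ dependent pairs of sizes $j$ and $j'$, and $L>e\Delta$. In particular, $\mathrm{Var}\,\kappa_2(\eta)\le CN$.

Next put $y'(\gamma)=(\kappa_1(\gamma)-\kappa_1(\emptyset))1_{\{|\gamma|\le\Delta\}}$. Then
$$\kappa_1(\eta)-\kappa_1(\emptyset)-\sum_{\gamma\in\eta}y'(\gamma)=\sum_Th_T,$$
where
$$h_T=\Phi^{(1)}_\eta(T)-\Phi^{(1)}_\emptyset(T)-\sum_{\gamma\in\eta,\ |\gamma|\le\Delta}\big(\Phi^{(1)}_\gamma(T)-\Phi^{(1)}_\emptyset(T)\big).$$
Only clusters meeting $T^{+1}$ contribute. So $h_T$ has the required locality, and $|h_T|\le C|T|L^{-|T|}$. It vanishes unless $T^{+1}$ meets two clusters, or a cluster with more than $\Delta$ sites. This event has probability at most $C|T|^2p^2$. Hence $\mathrm{Var}\sum_Th_T\le CNp^2$.

**Step 4: conclusion.** Put $\tilde Y=\sum_{\gamma\in\eta}(y+y')(\gamma)$. Combine (17) with the two variance bounds. For a suitable independent normal variable $\mathcal N$, possibly degenerate, we obtain
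$$|Ee^{itW}-Ee^{it(\tilde Y+\mathcal N)}|\le C\big(|t|p\sqrt N+t^2\sqrt N+|t|^3N\big),\qquad|t|\le N^{-1/3}.$$

Esseen's smoothing inequality [21, Ch. V] bounds the Kolmogorov distance between $W$ and any real random variable $Z$ by
$$c\int_{-1/u}^{1/u}|Ee^{itW}-Ee^{itZ}|\,\frac{dt}{|t|}+c\,\mathrm{conc}(W,u).$$
Take $Z=\tilde Y+\mathcal N$ and $u=N^{7/20}$. By (16), the distance is at most
$$C\Big(\frac{p\sqrt N}u+\frac{\sqrt N}{u^2}+\frac N{u^3}+\frac u{\sqrt{Np}}\Big)\le CN^{-1/20}.$$

By Section 5.2, $\tilde Y$ is within $Cp$ of a compound Poisson law in the Kolmogorov distance. The convolution of that law with the law of $\mathcal N$ is infinitely divisible. ∎

## 7. Sharpness

**No compound Poisson law improves on the order $p$.** Let $W=\mathrm{Bin}(m,p)+3\,\mathrm{Bin}(n,p)$, with independent summands, $m=\lceil1/(10p)\rceil$, $p$ small and $n$ arbitrary. Put $\omega=e^{2\pi i/3}$. Since $(\omega-1)^2=(\bar\omega-1)-2(\omega-1)$,
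$$E\omega^W=\exp\{\alpha(\omega-1)+\beta(\bar\omega-1)\},\qquad\alpha=\tfrac1{10}+O(p),\quad\beta=-\tfrac p{20}+O(p^2),$$
with real $\alpha$ and $\beta$. A compound Poisson law on $\mathbb Z$ has a transform of the same form, with coefficients $\alpha',\beta'\ge0$.

Suppose the two laws differ by at most $\varepsilon\le p$ on each residue class modulo 3. Comparing moduli gives $\alpha'+\beta'\le1/5$. Taking principal logarithms then gives $|\beta-\beta'|\le c\varepsilon$. Hence $\varepsilon\ge p/c$.

Residue classes have $\mathrm{vc}=1$, and $d_2$ dominates the total variation distance between total counts. So the order $p$ is optimal in all three parts of Theorem 1, for arbitrarily large means.

**The dependence on $\mathrm{vc}(A)$.** Let $r$ be a large integer with $rp\le1$, and put $n=\lfloor r/(4p)\rfloor$. Independently for $i\le n$, let $X_i$ be the $i$th basis vector of $\mathbb Z^n$ with probability $p$, and zero otherwise. Put
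$$A=\Big\{x\in\mathbb Z_+^n:\ \sum x_i\le r,\ \max x_i\ge2\Big\}.$$
Then $P(W\in A)=0$, while the birthday bound gives $Q(A)\ge rp/c$.

A shattered set of size $d$ may be assumed to lie in $A$, so it uses at most $rd$ coordinates. A translate containing its first point $x_1$ has the form $A+x_1-a$ with $a\in A$. Its trace on the set is determined by the restriction of $a$ to those coordinates, the sum of the other coordinates, and whether one of them exceeds 1. Thus
$$2^{d-1}\le2(r+1)\binom{rd+r}r,$$
which gives $\mathrm{vc}(A)\le cr\log r$. So for the accompanying law, the factor $d=\mathrm{vc}(A)$ in Theorem 1(a) cannot be replaced by $o(d/\log d)$.

**Ordinary declumping fails.** Let $E$ and $F$ be independent events of probability $q$. Take $\lceil q^{-2}\rceil$ independent copies of the triple $(1_E,1_{E\triangle F},1_F)$. The total $W$ is always even.

Suppose clusters are defined as connected components of the nonzero terms. Then $E\cap F$ produces two clusters with sum 1. The corresponding compound Poisson variable is odd with probability at least $(1-e^{-4})/2$, however small $q$ is. In our construction the middle site is bad on $E\cap F$, and the two pieces form a single cluster.

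## References

1. T. V. Arak, On the convergence rate in Kolmogorov's uniform limit theorem I, II. *Theory Probab. Appl.* 26 (1981).
2. T. V. Arak and A. Yu. Zaitsev, Uniform limit theorems for sums of independent random variables. *Proc. Steklov Inst. Math.* 174 (1988).
3. R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* 17 (1989), 9–25.
4. A. D. Barbour, Stein's method and Poisson process convergence. *J. Appl. Probab.* 25A (1988), 175–184.
5. A. D. Barbour and T. C. Brown, Stein's method and point process approximation. *Stochastic Process. Appl.* 43 (1992), 9–31.
6. A. D. Barbour, L. H. Y. Chen and W.-L. Loh, Compound Poisson approximation for nonnegative random variables via Stein's method. *Ann. Probab.* 20 (1992), 1843–1866.
7. A. D. Barbour and M. Månsson, Compound Poisson process approximation. *Ann. Probab.* 30 (2002), 1492–1537.
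8. A. D. Barbour and S. Utev, Compound Poisson approximation in total variation. *Stochastic Process. Appl.* 82 (1999), 89–125.
9. A. D. Barbour and A. Xia, Poisson perturbations. *ESAIM Probab. Stat.* 3 (1999), 131–150.
10. J. Beck, An algorithmic approach to the Lovász local lemma I. *Random Structures Algorithms* 2 (1991), 343–365.
11. M. V. Boutsikas and E. Vaggelatou, A new method for obtaining sharp compound Poisson approximation error estimates for sums of locally dependent random variables. *Bernoulli* 16 (2010), 301–330.
12. V. Čekanavičius and G. Liaudanskaitė, Skellam compound Poisson approximation to the sums of symmetric Markov dependent random variables. arXiv:2404.17389.
13. V. Chernozhukov, D. Chetverikov and K. Kato, Gaussian approximation of suprema of empirical processes. *Ann. Statist.* 42 (2014), 1564–1597.
14. F. Daly, On magic factors in Stein's method for compound Poisson approximation. *Electron. Commun. Probab.* 22 (2017), no. 67.
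15. F. Götze and A. Yu. Zaitsev, Convergence to infinite-dimensional compound Poisson distributions on convex polyhedra. arXiv:2109.11845. See also arXiv:1812.07473.
16. D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* 69 (1995), 217–232.
17. A. N. Kolmogorov, Two uniform limit theorems for sums of independent random variables. *Theory Probab. Appl.* 1 (1956).
18. R. Kotecký and D. Preiss, Cluster expansion for abstract polymer models. *Comm. Math. Phys.* 103 (1986), 491–498.
19. L. Le Cam, On the distribution of sums of independent random variables. In *Bernoulli, Bayes, Laplace*, Springer, 1965.
20. M. Naszódi and S. Taschuk, On the transversal number and VC-dimension of families of positive homothets of a convex body. arXiv:0907.5223.
21. V. V. Petrov, *Sums of Independent Random Variables*. Springer, 1975.
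22. A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*. Springer, 1996.
23. A. Xia and F. Zhang, Stein's method and locally dependent point process approximation. arXiv:1102.4153.
24. A. Yu. Zaitsev, On the accuracy of approximation of distributions of sums of independent random variables—which are nonzero with a small probability—by means of accompanying laws. *Theory Probab. Appl.* 28 (1983).
25. A. Yu. Zaitsev, Multidimensional version of the second uniform limit theorem of Kolmogorov. *Theory Probab. Appl.* 34 (1989).
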